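\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newcommand\re[1]{(\ref{#1})}
\newcommand\vev[1]{\langle{#1}\rangle}
\newcommand\GI[1]{\left[\!\!\left[{#1}\right]\!\!\right]}
\newcommand{\e}{{\rm e}}
\newcommand{\ft}[2]{{\textstyle\frac{#1}{#2}}}
\begin{document}

\centerline{\large\bf Summing the multichannel flux-tube series for all polygons}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\vspace{4mm}

We derive the complete flux-tube expansion of the tree NMHV superamplitude of planar $\mathcal N=4$ super
Yang-Mills theory, for any number of legs and any distribution of R-charge among the pentagons. The sums over
helicities and descendants and the rapidity integrals combine into one finite-dimensional Gaussian integral, which
evaluates to R-invariants. This proves that the Lauricella-Saran functions conjectured by Belitsky are the blocks of
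the amplitude, extends them to charged intermediate pentagons, and determines all their coefficients. The series
converges when all flux-tube times exceed $\log 2$, whatever the number of legs. A change of one boundary condition
gives the expansion of every one-loop MHV polygon.

\vspace{1cm}

{\bf 1. Introduction.} A partial wave expansion is fully known once one has its blocks, their coefficients, and a
domain in which it sums to the observable. For null polygonal Wilson loops, and hence for scattering amplitudes in
planar $\mathcal N=4$ super Yang-Mills theory, the expansion in question is the pentagon operator product expansion
(OPE) \cite{AGMSV,BSV}. An $N$-gon is covered by
\begin{align*}
n=N-4
\end{align*}
overlapping pentagons. Their $n-1$ overlaps are the OPE channels, each with a time $\tau_j$, a space coordinate
$\sigma_j$ and an angle $\varphi_j$.

The simplest observable is the tree NMHV ratio function \cite{DHKS,MS,BMS}
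\begin{align}
\label{Tree}
\mathbb R_N=\sum_{i<j}[*,i,i+1,j,j+1]\,,\qquad
[a,b,c,d,e]=\frac{\big(\eta_a(bcde)+\mbox{cyclic}\big)^4}{(abcd)(bcde)(cdea)(deab)(eabc)}\,.
\end{align}
Here $(abcd)$ is the determinant of four momentum twistors, $\eta_a$ are their Grassmann partners, and
$(\eta)^4=\eta^1\eta^2\eta^3\eta^4$. The reference supertwistor $*$ is generic, and terms with a repeated label are
omitted. The $\binom{N-1}{4}$ independent components of $\mathbb R_N$ are labelled by the R-charges
$\rho=(\rho_1,\dots,\rho_n)$ of the pentagons, with $\rho_j\ge0$ and $\sum_j\rho_j=4$ \cite{BCCSV}. Each of them
receives contributions from infinitely many primaries in every channel. Every primary in turn has infinitely many
descendants, obtained by attaching small fermion-antifermion pairs.

The series is well understood for the hexagon. C\'ordova summed it at tree level \cite{Cordova}, Lam and von Hippel
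summed it for the one-loop MHV amplitude \cite{LvH}, and Bork and Onishchenko treated the one-loop NMHV case
\cite{BO}. With several channels less is known. Sever and Vieira derived two-channel blocks from Casimir equations,
extracted their coefficients for the one-loop MHV heptagon, and checked the decomposition numerically \cite{SV}.
Belitsky constructed the tree NMHV heptagon integrands, with blocks inferred from their first few terms
\cite{Bel7}. For general $N$ he conjectured that the blocks are multivariable Lauricella-Saran series $F_K$
\cite{BelN}. That work tested the conjecture numerically, gave coefficients only for neutral intermediate pentagons,
and left the sum over helicities open. Rosenhaus later derived $F_K$ as the comb-channel block of one-dimensional
conformal correlators \cite{Rosenhaus}, which does not determine the expansion of \re{Tree}.

Below we derive the blocks and the coefficients for all $N$ and all $\rho$, and prove that the complete series
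converges to \re{Tree}. The outcome is Eqs.~\re{Split} and \re{Main}, and the one-loop MHV counterpart is
Eq.~\re{MainLoop}. The derivation starts from the amplitude and assumes nothing about integrability. In particular, we
do not evaluate the small-fermion residues of the bootstrapped multiparticle transitions; we determine what they must
add up to. Lowest-twist transitions were extracted from perturbation theory in a similar spirit in
Refs.~\cite{BSV2,BDM}.

\vspace{3mm}
{\bf 2. Kinematics.} Let $H_0$ and $H_{n+1}$ be the supertwistors of the bottom and top edges. The other edges
$V_0,\dots,V_{n+1}$ alternate between the two sides of the polygon, as in Ref.~\cite{BCCSV}, so that the cyclic order
is $\dots,V_2,V_0,H_0,V_1,V_3,\dots$. The tessellation adds internal null segments $H_1,\dots,H_n$ and produces the
squares
\begin{align*}
\Box_j=(V_j,H_j,V_{j+1},H_{j+1})\,,\qquad j=0,\dots,n\,.
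\end{align*}
The $j$-th pentagon is the union of $\Box_{j-1}$ and $\Box_j$. The twistor $H_j$ lies on the line $(V_{j-1}V_{j+1})$
and in the plane $(H_{j-1}V_jH_{j+1})$. We write these two conditions, for $j=1,\dots,n$, as
\begin{align}
\label{Rec}
H_j+s_jV_{j+1}-s_{j-1}V_{j-1}=0\,,\qquad
H_j-V_j-x_jH_{j+1}+\bar x_{j-1}H_{j-1}=\xi_j\,,
\end{align}
where $s_0=\bar x_0=s_n=x_n=1$ and
\begin{align*}
s_j=\e^{-\sigma_j}\,,\qquad x_j=\e^{-\tau_j+i\varphi_j}\,,\qquad \bar x_j=\e^{-\tau_j-i\varphi_j}\,,\qquad
j=1,\dots,n-1\,.
\end{align*}
The $\xi_j$ have only Grassmann components. The Grassmann part of the first relation defines the partner of $H_j$,
and that of the second defines $\xi_j$.

The bosonic parts generate a polygon from any basis $V_0,H_0,V_1,H_1$. To see that its OPE coordinates are the usual
ones, use the basis $(s_jV_j,-V_{j+1},-\bar x_jH_j,H_{j+1})$. The neighbours of $\Box_j$ become
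\begin{align*}
V_{j+2}\propto(-1,0,0,1)\,,\quad H_{j+2}\propto(0,1,-1,1)\,,\quad
V_{j-1}\propto(0,1,1,0)K_j\,,\quad H_{j-1}\propto(1,0,1,1)K_j\,,
\end{align*}
with $K_j={\rm diag}(\e^{\sigma_j-i\varphi_j/2},\e^{-\sigma_j-i\varphi_j/2},\e^{\tau_j+i\varphi_j/2},
\e^{-\tau_j+i\varphi_j/2})$. This is the frame that defines $(\tau_j,\sigma_j,\varphi_j)$ \cite{BSV2,BelN}. These
coordinates fix the polygon up to conformal transformations, so \re{Rec} entails no loss of generality.

It is convenient to compute R-invariants by expanding one entry in terms of the other four,
\begin{align}
\label{Rform}
Z_*=\sum_{\alpha=1}^4c_\alpha Y_\alpha+\zeta_*\quad\Longrightarrow\quad
[*,Y_1,Y_2,Y_3,Y_4]=\frac{(\zeta_*)^4}{(Y_1Y_2Y_3Y_4)\,c_1c_2c_3c_4}\,,
\end{align}
where the remainder $\zeta_*$ is purely Grassmann. By \re{Rec},
\begin{align*}
\lambda_j\equiv s_jx_j\,(V_jH_jV_{j+1}H_{j+1})=s_{j-1}\bar x_{j-1}\,(V_{j-1}H_{j-1}V_jH_j)\,,\qquad
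\lambda_{j+1}=\e^{-2i\varphi_j}\lambda_j\,.
\end{align*}
Subtracting the two relations \re{Rec} and using \re{Rform} with $Z_*=V_j$, we find that the R-invariant of the
$j$-th pentagon is $(\xi_j)^4/\lambda_j$. Hence
\begin{align}
\label{Chi}
\chi_j=\lambda_j^{-1/4}\xi_j\,,\qquad \lambda_{j+1}^{1/4}=\e^{-i\varphi_j/2}\lambda_j^{1/4}\,,
\end{align}
are the pentagon Grassmann variables of Ref.~\cite{BCCSV}, with a definite choice of fourth roots.

Next we split the amplitude into correlators of pairs of squares, as was done at one loop in
Refs.~\cite{AGMSV,GMSV,SV}. For two oriented segments in twistor space, let $\vev{AB,CD}=[*,A,B,C,D]$ if their lines
are skew, and let it be zero otherwise. This pairing is symmetric, and odd under reversal of a segment. It is also
additive under subdivision. Indeed, let $A=U+aU'$ and $B=U+bU'$, and expand $Z_*$ in $U,U',C,D$. Then \re{Rform} gives
$\vev{AB,CD}=f(b)-f(a)$ with $f(a)=(\zeta_*)^4/[(UU'CD)\,c_1c_3c_4\,(ac_1-c_2)]$.

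Up to subdivision at the points $H_j$, the polygon is the cycle $\mathcal C=\sum_j(-1)^j\Box_j$, and
$\mathbb R_N=\ft12\vev{\mathcal C,\mathcal C}$. The antisymmetry of \re{Rform} gives $\vev{\Box_j,\Box_j}=0$.
Equation \re{Tree} for $N=5$ then gives $-\vev{\Box_{j-1},\Box_j}=(\chi_j)^4$. Therefore
\begin{align}
\label{Split}
\mathbb R_N=\sum_{j=1}^n(\chi_j)^4+\sum_{1\le i<j\le n}G_{ij}\,,\qquad
G_{ij}=(-1)^{j-i+1}\vev{\Box_{i-1},\Box_j}\,.
\end{align}
We will see that $G_{ij}$ describes an excitation created by the $i$-th pentagon and absorbed by the $j$-th, with the
vacuum in all channels outside this range. It involves only the relations \re{Rec} numbered $i,\dots,j$, whose
outermost coefficients can be scaled to one. It thus suffices to study $G\equiv G_{1n}$ for every $n\ge2$.

\vspace{3mm}
{\bf 3. Dynamics: an example.} Assign two complex variables $z_j,w_j$ to each pentagon, and consider the quadratic
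form whose coefficients are those of \re{Rec},
\begin{align}
\label{Action}
S=\sum_{j=1}^n\big(w_j\bar w_j+z_j\bar w_j-w_j\bar z_j\big)
+\sum_{j=1}^{n-1}\big[s_j(z_j\bar z_{j+1}-z_{j+1}\bar z_j)-x_jw_j\bar w_{j+1}+\bar x_jw_{j+1}\bar w_j\big]\,.
\end{align}
We write
\begin{align*}
[\![f]\!]=\int\prod_{j=1}^n\frac{d^2z_j}{\pi}\int\prod_{j=1}^n\frac{d^2w_j}{\pi}\;\e^{-S}f\,.
\end{align*}
A pole in one of the variables, or in its conjugate, is defined by the replacement
\begin{align}
\label{Cut}
\frac1W\to\bar W\int_{1/\Lambda}^{\Lambda}da\,\e^{-a|W|^2}\,,
\end{align}
with $\Lambda\to\infty$ at the end. In the next section we prove that
\begin{align}
\label{Gauss}
G=\frac1{\lambda_1}\prod_{j=1}^{n-1}s_jx_j\;\GI{\frac{\big(\sum_j\xi_jw_j\big)^4}{z_1w_1z_nw_n}}\,.
\end{align}
The coefficient of $\chi^1_{j_1}\chi^2_{j_2}\chi^3_{j_3}\chi^4_{j_4}$ then depends only on the number $\rho_j$ of
indices equal to $j$. By \re{Chi} it is
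\begin{align}
\label{Comp}
G^\rho=\prod_{j=1}^{n-1}\e^{-\sigma_j-\tau_j+i(r_j-2)\varphi_j/2}\;
\GI{\frac{w_1^{\rho_1}\cdots w_n^{\rho_n}}{z_1w_1z_nw_n}}\,,\qquad r_j=\rho_1+\dots+\rho_j\,.
\end{align}

Let us first see how this works for the scalar component $\rho=(2,0,\dots,0,2)$. At lowest twist we drop $x_j$ and
$\bar x_j$ from $S$. The $w$-integrals give $\prod_j\e^{-|z_j|^2}$ and replace $w_1w_n$ by $z_1z_n$, which cancels the
poles. The $z$-integrals give the inverse of a tridiagonal determinant,
\begin{align*}
G^{(2,0,\dots,0,2)}=\prod_j\e^{-\tau_j-\sigma_j}\Big[\sum_J\prod_{j\in J}\e^{-2\sigma_j}\Big]^{-1}+\dots\,,
\end{align*}
where $J$ runs over the subsets of $\{1,\dots,n-1\}$ with no two adjacent elements. For $n=8$ this is the dodecagon
function of Ref.~\cite{BelN}.

To pass to rapidities we use the Mellin transform. For a function of definite angular momentum,
$f(z)=\e^{im\arg z}f(|z|)$, set $\tilde f(\nu)=\int_0^\infty dv\,v^{-1-i\nu}f(\sqrt v)$. We need the Bessel integral
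\begin{align}
\label{Bessel}
\int_0^\infty dv\,v^{-1-i\nu}J_l(2b\sqrt v)=b^{2i\nu}\gamma_l(\nu)\,,\qquad
\gamma_l(\nu)=\frac{\Gamma(\frac l2-i\nu)}{\Gamma(1+\frac l2+i\nu)}=(-1)^l\gamma_{-l}(\nu)\,,
\end{align}
which converges absolutely for integer $l$ and $0<{\rm Im}\,\nu<\ft14$. It yields two rules. The first concerns the
$w$-integral of a pentagon, whose angular part gives $J_{Q-P}(2|zw|)$:
\begin{align}
\label{RuleP}
g(z)=\int\frac{d^2w}\pi\,w^P\bar w^Q\,\e^{-|w|^2+w\bar z-z\bar w}\quad\Longrightarrow\quad
\tilde g(\nu)=\gamma_{Q-P}(\nu)\,\Gamma\big(1+\ft{P+Q}2+i\nu\big)\,.
\end{align}
This holds for $P+Q\ge-1$, and $g$ has angular momentum $P-Q$. The second concerns the Fourier transform across a
square. For a Schwartz function $\psi$ of angular momentum $m$,
\begin{align}
\label{RuleS}
\int\frac{d^2z}\pi\,\psi(z)\,\e^{-s(z\bar z'-z'\bar z)}
=\e^{im\arg z'}\int\frac{du}{2\pi}\,(s|z'|)^{-1-2iu}\,
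\frac{\Gamma(\frac{1+m}2+iu)}{\Gamma(\frac{1+m}2-iu)}\,\tilde\psi(u+\ft i2)\,,
\end{align}
as shown in Appendix B. Here and below all rapidities run along $\mathbb R+i\delta$ with $0<\delta<\ft18$.

Apply \re{RuleS} to $z_1,z_2,\dots$ in turn. The $z_j$-integral receives $|z_j|^{-1-2iu}$ from each adjacent channel
and produces $\tilde g_j(u_{j-1}+u_j)$. At the two ends the poles $1/z_1$ and $1/z_n$ supply the missing power, so
the same formula holds with $u_0=u_n=0$.

In the scalar example, the terms of zero helicity come from the insertion of
\begin{align*}
\prod_j\frac{\big(-\e^{-2\tau_j}|w_jw_{j+1}|^2\big)^{\ell_j}}{(\ell_j!)^2}\,.
\end{align*}
By \re{RuleP}, an intermediate pentagon then acquires the Pochhammer symbol
$(1+iu_{j-1}+iu_j)_{\ell_{j-1}+\ell_j}$, and an outer one acquires $(\ft32+iu)_\ell$. The sum over the $\ell_j$ is a
case of
\begin{align}
\label{FK}
F_K\left(\left.{\beta_1,\dots,\beta_n\atop t_1,\dots,t_{n-1}}\right|y_1,\dots,y_{n-1}\right)
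=\sum_{\ell_1,\dots,\ell_{n-1}\ge0}\;\prod_{j=1}^n(\beta_j)_{\ell_{j-1}+\ell_j}
\prod_{j=1}^{n-1}\frac{y_j^{\ell_j}}{(t_j)_{\ell_j}\,\ell_j!}\,,
\end{align}
where $\ell_0=\ell_n=0$. It is the scalar block proposed in Ref.~\cite{BelN}.

\vspace{3mm}
{\bf 4. {\boldmath$N$}-sided NMHV polygons.} We now prove \re{Gauss} and then expand it in general. Keep $s_j>0$
fixed, and regard $x_j$ and $\bar x_j$ as independent complex variables in the polydisc
\begin{align*}
\mathbb D=\{|x_j|<\ft12\,,\ |\bar x_j|<\ft12\}\,.
\end{align*}

{\it From the integral to the amplitude.} Let $W_\alpha=(z_1,w_1,z_n,w_n)$ be the four variables that carry poles, and
let $W_I$ denote all $2n$ variables. The replacement \re{Cut} turns the exponent into
\begin{align*}
S+\sum_{\alpha=1}^4a_\alpha|W_\alpha|^2=\sum_{I,J}W_IM_{IJ}(a)\bar W_J\,.
\end{align*}
In $\mathbb D$, the $ww$-block $T$ of $M$ has positive definite Hermitian part, because its off-diagonal part has norm
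less than one. After the $w$-integration the matrix of the $z$-integral is $M_{zz}+T^{-1}$, whose Hermitian part is
again positive definite. So the iterated Gaussian integral converges, locally uniformly in $\mathbb D$. It equals
$1/\det M$, and its propagator is $\vev{\bar W_IW_J}=C_{IJ}$ with $C=M^{-1}$. By Wick's theorem, the bracket in
\re{Gauss} at finite cutoff is
\begin{align}
\label{Wick}
I_\Lambda=\int_{[1/\Lambda,\Lambda]^4}\frac{d^4a}{\det M}\sum_{\pi\in S_4}
\zeta^1_{\pi(1)}\zeta^2_{\pi(2)}\zeta^3_{\pi(3)}\zeta^4_{\pi(4)}\,,\qquad
\zeta_\alpha=\sum_j\vev{\bar W_\alpha w_j}\,\xi_j\,.
\end{align}

Both $\zeta_\alpha$ and $\det M$ have a geometric meaning. Put $X_\alpha=(V_1,H_1,V_n,H_n)$ and
\begin{align*}
Y_1=V_0+a_1V_1\,,\quad Y_2=-H_0+a_2H_1\,,\quad Y_3=-V_{n+1}+a_3V_n\,,\quad Y_4=H_{n+1}+a_4H_n\,.
\end{align*}
Apply $M(a)$ to the column with entries $V_j$ and $H_j$ in the positions $z_j$ and $w_j$. By \re{Rec}, the result is
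the sum of $Y_\alpha$ in the positions $W_\alpha$ and $\xi_j$ in the positions $w_j$. Inverting $M$ gives
\begin{align}
\label{XY}
X_\alpha=\sum_{\beta=1}^4C_{\alpha\beta}Y_\beta+\zeta_\alpha\,.
\end{align}
Let $D=(Y_1Y_2Y_3Y_4)$ and $\partial_\alpha=\partial/\partial a_\alpha$. Then $\partial_\alpha D=C_{\alpha\alpha}D$,
and $\det M$ obeys the same equations, so their ratio does not depend on $a$.

To find this ratio, note that the maximal minors of the $2n\times(2n+4)$ matrix of the bosonic relations \re{Rec} are
proportional to the complementary four-brackets. Deleting the columns $V_0,H_0,V_{n+1},H_{n+1}$ leaves $M(0)$. Deleting
$V_0,H_0,V_1,H_1$ leaves a triangular matrix with diagonal entries $s_j,-x_j$. Thus
\begin{align}
\label{Kappa}
\det M=\kappa D\,,\qquad \kappa=\frac{(-1)^n}{\lambda_1}\prod_{j=1}^{n-1}s_jx_j\,.
\end{align}

The integrand of \re{Wick} is a total derivative. To see this, expand $Z_*$ as in \re{Rform}. Differentiating that
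expansion and using \re{XY}, we get
\begin{align*}
\partial_\alpha c_\beta=-c_\alpha C_{\alpha\beta}\,,\qquad \partial_\alpha\zeta_*=-c_\alpha\zeta_\alpha\,.
\end{align*}
Let $\nabla_\alpha$ be the derivative with respect to $Z_*$ in the direction $X_\alpha$. It commutes with all
$\partial_\beta$, and $\nabla_\alpha c_\beta=C_{\alpha\beta}$, $\nabla_\alpha\zeta_*=\zeta_\alpha$. Hence any function
$f$ of the $c_\beta$ and $\zeta_*$ satisfies
\begin{align*}
\partial_\alpha(f/D)=-\nabla_\alpha(c_\alpha f/D)\,.
\end{align*}
Four applications remove the four $c_\alpha$ from the denominator of \re{Rform},
\begin{align}
\label{Total}
\partial_1\partial_2\partial_3\partial_4\,[*,Y_1,Y_2,Y_3,Y_4]
=\frac{\nabla_1\nabla_2\nabla_3\nabla_4(\zeta_*)^4}{D}
=\frac1D\sum_{\pi\in S_4}\zeta^1_{\pi(1)}\zeta^2_{\pi(2)}\zeta^3_{\pi(3)}\zeta^4_{\pi(4)}\,.
\end{align}
This is a differential version of the interpretation of NMHV amplitudes as volumes \cite{Hodges,ABCHT}.

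It follows that $\kappa I_\Lambda$ is the alternating sum of $[*,Y_1,Y_2,Y_3,Y_4]$ over the sixteen corners of the
integration box. The spurious poles $c_\alpha=0$ do not affect this. The statement holds for small boxes that avoid
them, and it extends by analyticity in the endpoints.

As $\Lambda\to\infty$, the pair $(Y_1,Y_2)$ runs over the cusps of $\Box_0$, with the signs
\begin{align*}
(V_1H_1)-(V_1H_0)-(V_0H_1)+(V_0H_0)=\Box_0\,.
\end{align*}
In the same way $(Y_3,Y_4)$ produces $\Box_n$. The two lines can meet at a corner only for $n=2,3$. Appendix A shows
that such corners contribute zero in the limit, in agreement with the definition of the pairing. Thus
$\kappa I_\Lambda\to\vev{\Box_0,\Box_n}=(-1)^nG$, which is \re{Gauss}.

The convergence is locally uniform in $\mathbb D$. Indeed, $I_\Lambda$ is rational in $\Lambda,x_j,\bar x_j$ and has a
finite limit at generic points, so it converges locally uniformly away from a hypersurface. It is also holomorphic in
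$\mathbb D$. The maximum principle, applied on small circles that avoid the hypersurface, extends the convergence to
all of $\mathbb D$. Consequently the limit is holomorphic in $\mathbb D$, and its Taylor coefficients are the limits of
those of $I_\Lambda$.

{\it From the integral to the series.} The Taylor expansion of the bracket in \re{Comp} inserts
\begin{align*}
\prod_{j=1}^{n-1}\frac{(x_jw_j\bar w_{j+1})^{p_j}\,(-\bar x_jw_{j+1}\bar w_j)^{q_j}}{p_j!\,q_j!}\,.
\end{align*}
The $w$-integrals factorize into those of \re{RuleP}, with
\begin{align*}
P_j=p_j+q_{j-1}+\rho_j\,,\qquad Q_j=q_j+p_{j-1}\,.
\end{align*}
The poles $1/w_1$ and $1/w_n$ are included by setting $(p_0,q_0)=(0,-1)$ and $(p_n,q_n)=(-1,0)$. Put $k_j=p_j-q_j$.
The angular momentum flowing through the $j$-th square is
\begin{align*}
m_j=-1+\sum_{i\le j}(P_i-Q_i)=k_j+r_j-2\,.
\end{align*}
In particular $m_n=1$, which the last pole $1/z_n$ cancels. The $z$-integrals are done with \re{RuleS}, as in the
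example; Appendix B justifies the removal of the cutoff. With $E_j=p_j+q_j+1$ and $\nu_j=u_{j-1}+u_j$ we obtain
\begin{align}
\label{Series}
G^\rho=\sum_{p,q\ge0}\int&\prod_{j=1}^{n-1}\frac{du_j}{2\pi}\,\e^{-E_j\tau_j+ih_j\varphi_j+2iu_j\sigma_j}\,
\frac{(-1)^{q_j}}{p_j!\,q_j!}\,\frac{\Gamma(\frac{1+m_j}2+iu_j)}{\Gamma(\frac{1+m_j}2-iu_j)}\nonumber\\
\times&\prod_{j=1}^n\gamma_{m_{j-1}-m_j}(\nu_j)\,\Gamma\big(\ft{E_{j-1}+E_j+\rho_j}2+i\nu_j\big)\,,
\end{align}
where $h_j=k_j+\ft12(r_j-2)$.

Now fix the $k_j$, and let $\ell_j=\min(p_j,q_j)$ and $t_j=|k_j|+1$. Then $E_j=t_j+2\ell_j$ and
$p_j!\,q_j!=\Gamma(t_j)\,(t_j)_{\ell_j}\ell_j!$, while $m_j$ does not depend on $\ell_j$. The sum over the $\ell_j$ is
therefore of the form \re{FK}. By Appendix B it may be taken under the integrals. We have arrived at our main result.

\vspace{2mm}
{\it For every $n\ge2$, every $\rho$, all real $\sigma_j,\varphi_j$ and all $\tau_j>\log2$,}
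\begin{align}
\label{Main}
G^\rho=\sum_{k\in\mathbb Z^{n-1}}\int&\prod_{j=1}^{n-1}\frac{du_j}{2\pi}\,
\e^{-t_j\tau_j+ih_j\varphi_j+2iu_j\sigma_j}\,\mu_j\;\prod_{j=1}^n\mathcal P_j\nonumber\\
&\times F_K\left(\left.{\beta_1,\dots,\beta_n\atop t_1,\dots,t_{n-1}}\right|
-\e^{-2\tau_1},\dots,-\e^{-2\tau_{n-1}}\right),
\end{align}
{\it and the sum over $k$ converges absolutely. The quantum numbers in the channels are}
\begin{align*}
t_j=|k_j|+1\,,\qquad h_j=k_j+\ft12(r_j-2)\,,\qquad m_j=k_j+r_j-2\,,
\end{align*}
{\it with boundary values $t_0=t_n=u_0=u_n=0$, $m_0=-1$ and $m_n=1$. The block parameters, measures and transitions are}
\begin{align}
\label{Beta}
\beta_j&=\ft12(t_{j-1}+t_j+\rho_j)+iu_{j-1}+iu_j\,,\\
\mu_j&=\frac{(-1)^{\max(-k_j,0)}}{\Gamma(t_j)}\,
\frac{\Gamma(\frac{1+m_j}2+iu_j)}{\Gamma(\frac{1+m_j}2-iu_j)}\,,\qquad
\mathcal P_j=\frac{\Gamma(\frac{m_{j-1}-m_j}2-iu_{j-1}-iu_j)\,\Gamma(\beta_j)}
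{\Gamma(1+\frac{m_{j-1}-m_j}2+iu_{j-1}+iu_j)}\,.\nonumber
\end{align}
Together with \re{Split}, this is the full OPE of $\mathbb R_N$. Read from right to left, it sums the series over all
helicities into the at most sixteen R-invariants of $(-1)^n\vev{\Box_0,\Box_n}$. Taylor and Fourier coefficients are
unique, so no other integrands on these contours reproduce the amplitude.

{\it Comparison with earlier results.} The primary with signature $s$ and label $\alpha$ in Ref.~\cite{BelN} has
$m=s(\alpha+1)$. Thus $|m|=0$, $1$ and $a+1$ correspond to a parent scalar, fermion and bound state of $a$ gluons. The
separate formulas for different signatures merge into one because of the reflection property in \re{Bessel}. For
$\rho_2=\dots=\rho_{n-1}=0$, the block in \re{Main} is the one conjectured there.\footnote{In the notation of
Ref.~\cite{BelN}, $t=|h|+\widehat r/2$ for the states listed there. The combination $2r_{N-5}-8$ in the last upper
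parameter of its general block should read $8-2r_{N-5}$, as its dodecagon example confirms.} A charged intermediate
pentagon shifts $\beta_j$ by $\rho_j/2$, a term that the general formula of Ref.~\cite{BelN} does not contain.

The integrability results at low $N$ provide independent checks. For $\rho=(4,0)$ and helicity $h=a\ge1$ or
$h=-a\le0$, the product $\mathcal P_1\mu_1\mathcal P_2$ equals, respectively,
\begin{align*}
(-1)^a\frac{\Gamma(\frac a2-iu)\Gamma(\frac a2+iu)}{\Gamma(a)}\,,\qquad
(-1)^a\frac{\Gamma(\frac a2-1-iu)\Gamma(\frac a2+3+iu)}{\Gamma(a+2)}\,.
\end{align*}
These are the measures of Ref.~\cite{Cordova}. For $\rho=(4,0,0)$ one recovers the four integrands (3.5)--(3.8) of
Ref.~\cite{Bel7}, up to one common sign. For $\rho=(0,3,1)$ and $k_1=k_2=0$, the first descendant in the lower channel
is proportional to $\beta_1\beta_2=(\ft12+iu_1)(\ft52+iu_1+iu_2)$. This is the polynomial obtained from small-fermion
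residues in Eq.~(5.6) of Ref.~\cite{Bel7}, and it displays the shift by $\rho_2/2$.

\vspace{3mm}
{\bf 5. {\boldmath$N$}-sided MHV polygons at one loop.} At order $g^2=g_{\rm YM}^2N_c/(4\pi)^2$, the logarithm of a
bosonic Wilson loop is $-g^2\oint\!\oint dy\cdot dy'/(y-y')^2$, which is again quadratic in the contour \cite{BHT}.
Let $\mathcal W_N$ be the finite, conformally invariant ratio of Ref.~\cite{BSV}: the polygon, times its middle squares,
divided by its pentagons. Only exchanges between non-adjacent squares survive in it \cite{AGMSV,GMSV,SV}, so
\begin{align}
\label{Udef}
\mathcal W_N=1+g^2\sum_{i<j}U_{ij}+O(g^4)\,,\qquad
U\equiv U_{1n}=(-1)^n\lim_{\epsilon\to0^+}\oint_{\Box_0}\oint_{\Box_n}
\frac{dd'(y-y')^2}{[(y-y')^2]^{1-\epsilon}}\,.
\end{align}
Here $d$ and $d'$ act on $y$ and $y'$. The exchange is a multivalued function of the sixteen distances between the cusps
of the two squares. We define it on the Euclidean sheet, where the nonzero distances have a common sign.

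Put $a_\alpha=b_\alpha/(1-b_\alpha)$ and
\begin{align}
\label{Dhat}
\widehat D(b)=\det M(a)\prod_{\alpha=1}^4(1-b_\alpha)\,,\qquad b\in[0,1]^4\,.
\end{align}
This function is affine in each $b_\alpha$, and for real kinematics it does not change sign (Appendix A). By
\re{Kappa}, its corner values are the sixteen distances, up to a factor for each cusp that conformal invariance allows
us to drop. On a pair of null edges, $(y-y')^2$ is affine in each edge parameter. We may therefore replace $(y-y')^2$ in
\re{Udef} by $\widehat D$, with $(b_1,b_2)$ and $(b_3,b_4)$ each running counterclockwise around the unit square.

Let subscripts on $\widehat D$ and on $L=\log\widehat D$ denote derivatives. Stokes' theorem in both squares turns the
double contour integral into
\begin{align*}
(\epsilon-1)\int d^4b\;\widehat D^{\,\epsilon}\left[(2-\epsilon)\,\Omega
+\epsilon\,\frac{\widehat D_{13}\widehat D_{24}-\widehat D_{14}\widehat D_{23}}{\widehat D^2}\right],\qquad
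\Omega=L_{13}L_{24}-L_{14}L_{23}\,.
\end{align*}
This holds for large $\epsilon$, and hence for all $\epsilon>0$ by analyticity. Both terms in the bracket are absolutely
integrable, locally uniformly in $\mathbb D$ (Appendix A). Thus $U=-2(-1)^n\int d^4b\,\Omega$.

The form $\Omega\,d^4b$ keeps its expression in the variables $a_\alpha$, where
$L_{\alpha\beta}=-C_{\alpha\beta}C_{\beta\alpha}$ for $\alpha\ne\beta$. Therefore
\begin{align*}
2\Omega=(C_{13}C_{24}+C_{14}C_{23})(C_{31}C_{42}-C_{32}C_{41})
+(C_{31}C_{42}+C_{32}C_{41})(C_{13}C_{24}-C_{14}C_{23})\,.
\end{align*}
By \re{XY}, the two differences are $(X_3X_4Y_3Y_4)/D=-\lambda_n/D$ and $(Y_1Y_2X_1X_2)/D=-\lambda_1/D$. The two sums are
the Wick contractions $\vev{\bar W_1\bar W_2W_3W_4}$ and $\vev{W_1W_2\bar W_3\bar W_4}$. Using \re{Kappa} and \re{Cut},
we find
\begin{align}
\label{GaussLoop}
U=\prod_{j=1}^{n-1}s_j\bar x_j\;\GI{\frac1{z_1w_1\bar z_n\bar w_n}}
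+\prod_{j=1}^{n-1}s_jx_j\;\GI{\frac1{\bar z_1\bar w_1z_nw_n}}\,,
\end{align}
where the sum converges locally uniformly in $\mathbb D$ as $\Lambda\to\infty$.

The substitution
\begin{align}
\label{Parity}
w_j\to(-1)^j\bar w_j\,,\qquad z_j\to(-1)^{j+1}\bar z_j
\end{align}
interchanges $x_j$ and $\bar x_j$ in $S$. So the second term of \re{GaussLoop} is the first with
$\varphi_j\to-\varphi_j$. The first term is \re{Comp} with all $\rho_j=0$ and with the two upper poles conjugated. In the
derivation of \re{Series}, this only changes $(p_n,q_n)$ to $(0,-1)$. Hence, {\it for every $n\ge2$, all real
$\sigma_j,\varphi_j$ and all $\tau_j>\log2$,}
\begin{align}
\label{MainLoop}
U=\Big[\mbox{right-hand side of \re{Main} with }\rho_j=r_j=0\mbox{ and }m_n=-1\Big]
+(\varphi_j\to-\varphi_j)\,.
\end{align}
The series converges absolutely once terms of equal helicities are combined. For $n=2$, the terms with $k\le0$ and
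$k\ge1$ are the gluonic and non-gluonic measures of Ref.~\cite{LvH}. For instance, $k=0$ gives the gluon measure
$-\pi/[(u^2+\ft14)\cosh\pi u]$, which checks the normalization.

\vspace{3mm}
{\bf 6. Conclusion.} The leading-order flux-tube series of every NMHV and MHV polygon is the Taylor-Mellin expansion of
a Gaussian integral, whose quadratic form is the matrix of linear relations among the twistors of the tessellation. This
gives the blocks, their coefficients and the sum over helicities together, with a domain of convergence that does not
shrink as $N$ grows. Two problems remain open. One is to obtain \re{Series} directly from the finite-coupling
multiparticle transitions. The other is to treat several effective particles in one channel, as required for N$^2$MHV
amplitudes and at higher loops.

\appendix
\vspace{5mm}
{\bf A. Zeros of the determinant.} Let $(x,\bar x)\in\mathbb D$. The function $\widehat D(b)$ of \re{Dhat} is a positive
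multiple of the determinant of $M(a)$, with the rows and columns for which $b_\alpha=1$ deleted. Suppose that $e$ is a
null vector of this matrix. From ${\rm Re}\,e^\dagger Me=0$ we get $e_{w_j}=0$ for all $j$, and $a_\alpha e_\alpha=0$
for the undeleted $\alpha$. Each surviving row $w_j$ then gives $e_{z_j}=0$. So only two components can be nonzero:
$e_{z_1}$, if $(b_1,b_2)=(0,1)$, and $e_{z_n}$, if $(b_3,b_4)=(0,1)$.

The row $z_2$ forces $e_{z_1}=0$ except in two cases. Either $n=2$ and this row is deleted, or $n=3$ and
$s_1e_{z_1}=s_2e_{z_3}$. The same argument applies at the top. This leaves the following possibilities.
\begin{itemize}
\item For $n\ge4$, $\widehat D$ has no zeros on the closed cube.
\item For $n=3$, it vanishes only at $b=(0,1,0,1)$. First-order perturbation around the null vector gives
\begin{align*}
\widehat D=s_2^2\,(b_1+1-b_2)+s_1^2\,(b_3+1-b_4)+\dots\,.
\end{align*}
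\item For $n=2$, it vanishes only on the edge $(b_1,b_2,b_3)=(0,1,1)$ and on the image of this edge under
$(b_1,b_2)\leftrightarrow(b_3,b_4)$. Explicitly,
\begin{align*}
\det M={}&[1+a_1(1+a_2)][1+a_3(1+a_4)]+s^2(1+a_2)(1+a_4)\\
&+s(x+\bar x)+x\bar x\,(s^2+a_1a_3)\,,
\end{align*}
so near the first edge $\widehat D=b_1+(1-b_2)+s^2(1-b_3)+\dots$.
\end{itemize}
The omitted terms are of second order in the distance $\Delta$ from the zero set. Hence $|\widehat D|$ is comparable to
$\Delta$, locally uniformly in $\mathbb D$. By \re{Parity}, $\widehat D$ is symmetric under $x\leftrightarrow\bar x$. For
real kinematics it is thus real, and it has constant sign on the connected complement of its zero set.

{\it Tree level.} At a corner where $\widehat D=0$, the four limiting supertwistors are linearly dependent, Grassmann
parts included. For $n=2$ the dependence is the first relation in \re{Rec}, which involves three of them. For $n=3$ it
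follows by eliminating $V_2$ between the first relations with $j=1$ and $j=3$, and it involves all four. In terms of the
rescaled twistors $(1-b_\alpha)Y_\alpha$, the numerator of the R-invariant in \re{Tree} is therefore $O(\Lambda^{-4})$.

In the denominator, the bracket without $*$ vanishes to exactly first order in $1/\Lambda$. A bracket containing $*$ can
vanish only if its other three entries become collinear. This happens for one bracket when $n=2$, and for none when $n=3$.
For generic $*$ that zero is simple, since otherwise the wedge product of the three twistors, and with it $\widehat D$,
would be $O(\Lambda^{-2})$. So the R-invariant is $O(\Lambda^{-2})$ and drops out.

{\it One loop.} We have
\begin{align*}
\Omega=\frac{\widehat D_{13}\widehat D_{24}-\widehat D_{14}\widehat D_{23}}{\widehat D^2}
-\frac{\widehat D_1\widehat D_3\widehat D_{24}+\widehat D_2\widehat D_4\widehat D_{13}
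-\widehat D_1\widehat D_4\widehat D_{23}-\widehat D_2\widehat D_3\widehat D_{14}}{\widehat D^3}\,.
\end{align*}
For $n=3$ both terms are $O(\Delta^{-3})$ near a point in four dimensions, which is integrable. For $n=2$, the
derivatives $\widehat D_4$, $\widehat D_{14}$ and $\widehat D_{24}$ vanish on the first edge, so the second numerator is
$O(\Delta)$. Both terms are then $O(\Delta^{-2})$ near a set of codimension three, which is again integrable. The other
edge follows by symmetry.

\vspace{3mm}
{\bf B. Rapidity integrals.} To prove \re{RuleS}, call its left-hand side $\phi(z')$. The angular integration gives the
radial function $\phi(|z'|)=\int_0^\infty dv\,\psi(\sqrt v)\,J_m(2s|z'|\sqrt v)$. Equation \re{Bessel} and Fubini's
theorem yield
\begin{align*}
\tilde\phi(\nu)=s^{2i\nu}\gamma_m(\nu)\,\tilde\psi(i-\nu)
\end{align*}
for $0<{\rm Im}\,\nu<\ft14$. Since $\phi$ and $\psi$ are Schwartz functions, this extends analytically to
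$0<{\rm Im}\,\nu<1$. Mellin inversion along $\nu=\ft i2-u$ gives \re{RuleS}.

{\it Removal of the cutoff.} The replacement \re{Cut} multiplies $1/W$ by
$f_\Lambda(W)=\e^{-|W|^2/\Lambda}-\e^{-\Lambda|W|^2}$. At finite $\Lambda$, all functions in the chain of $z$-integrals
are Schwartz. Their Mellin transforms decay faster than any power, so \re{RuleS} can be iterated. The result is the
corresponding term of \re{Series}, except that at each end $\tilde g$ is replaced by the transform of
$f_\Lambda(z)g^\Lambda(z)$. Here $g^\Lambda$ is the integral \re{RuleP} with $f_\Lambda(w)$ inserted.

Let $\mathcal D$ be the dilatation generator. For each $l\ge0$, the function $\mathcal D^lf_\Lambda$ is bounded uniformly
in $\Lambda$ and tends to $\delta_{l0}$ away from the origin. Since $P+Q\ge-1$, the functions
$\mathcal D^l(f_\Lambda w^P\bar w^Q\e^{-|w|^2})$ converge in $L^1\cap L^{3/2}$. By the Hausdorff-Young inequality,
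$\mathcal D^lg^\Lambda\to\mathcal D^lg$ in $L^\infty\cap L^3$. The Mellin weight $|z|^{-2+2\delta}$ belongs to
$L^1+L^{3/2}$. So H\"older's inequality and dominated convergence give
\begin{align*}
\int d^2z\,|z|^{-2+2\delta}\,\big|\mathcal D^l(f_\Lambda g^\Lambda-g)\big|\to0\,.
\end{align*}
The two end factors therefore converge uniformly on $\mathbb R+i\delta$, even after multiplication by any power of the
rapidity. The measures are bounded on the contour, and the intermediate pentagons decay exponentially in $\nu_j$. The
limit can thus be taken under the rapidity integrals.

{\it Sum over descendants.} Rotating the contour in Euler's integral gives
\begin{align*}
|\Gamma(b+i\nu)|\le\Gamma(b)\,(\cos\vartheta)^{-b}\,\e^{-\vartheta|\nu|}
\end{align*}
for $b>0$, real $\nu$ and $0<\vartheta<\pi/2$. Moreover, $\Gamma(b+\ell+\ell')$ is at most
$2^{\ell+\ell'}\ell!\,\ell'!$ times a polynomial in $\ell$ and $\ell'$, and $(t)_\ell\ge\ell!$ for $t\ge1$. At fixed
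$k$, the integrand of \re{Series} is thus bounded by a polynomial in the $\ell_j$ and $|u_j|$ times
\begin{align*}
\prod_{j=1}^{n-1}\left(\frac{4\,\e^{-2\tau_j}}{\cos^2\vartheta}\right)^{\ell_j}
\prod_{j=1}^n\e^{-\vartheta|{\rm Re}\,\nu_j|}\,.
\end{align*}
For $\tau_j>\log2$ and small enough $\vartheta$, this is summable and integrable. So the sum over the $\ell_j$ commutes
with the integrals. The remaining sum over $k$ regroups the Taylor series of a function holomorphic in $\mathbb D$, and
therefore converges absolutely.

\end{document}
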